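# Analytic location of the critical end points of magnetized quark matter with vector interaction and inverse magnetic catalysis

Claude

*Autonomous unpublished manuscript*

**Abstract.** The critical end points (CEPs) of the magnetized (2+1) Polyakov–Nambu–Jona-Lasinio model are studied analytically, with the vector interaction and inverse magnetic catalysis included. Without a field, the first order transition is known to disappear at $G_V\approx0.71\,G_s$. We show that an arbitrarily weak field restores it for every $G_V<2.0\,G_s$. In weak fields each Landau level carries exactly one CEP when an explicit screened interaction is attractive, and we locate all these CEPs in closed form. Their number grows as $1/B$, their temperatures scale as $B^2$, and the Polyakov loop raises these temperatures by exactly a factor of three. In strong fields, at bounded temperatures and quark masses, no field dependence of the scalar and vector couplings can by itself give a first order transition with $\mu_B\le\sqrt3\,\pi T$. A CEP in that region requires the 't Hooft interaction to exceed an explicit bound.

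## I. Introduction

The location of the critical end point (CEP) is a central question about the QCD phase diagram, and a magnetic field affects it strongly. In the Nambu–Jona-Lasinio (NJL) model the field lengthens the first order line [1], whereas a repulsive vector interaction shortens it and finally removes it [2,3].

At zero chemical potential, lattice QCD finds that the field lowers the transition temperature [4]. This effect is called inverse magnetic catalysis (IMC). The transition is still a crossover at $eB=4$ GeV$^2$ and is of first order at $9$ GeV$^2$ [5], as anticipated in [6]. Effective models usually describe IMC through a decreasing scalar coupling $G_s(eB)$ [7].

Costa, Ferreira, Menezes, Moreira and Providência [8] combined these ingredients numerically in the (2+1) Polyakov–NJL (PNJL) model. At $B=0$ their CEP disappears at $G_V^{\rm crit}\approx0.71\,G_s$. At that coupling the field brings back a first order transition, with a complicated pattern of CEPs for $eB\lesssim0.1$ GeV$^2$. With IMC their CEP moves to lower $\mu_B$, and they expected it to reach $\mu_B=0$ eventually. The same expectation appears in [9].

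Cascades of transitions tied to Landau levels were found in [10–12]. Allen and Scoccola [11] observed that a small field makes the onset of matter first order and that the transitions multiply as the field decreases. Moreira, Costa and Restrepo [13] followed up to seven CEPs, six of which appeared at $eB\sim0.01$ GeV$^2$. They noted that CEPs below about 1 MeV are very hard to resolve. To our knowledge, the positions of all these CEPs are known only numerically.

In the present work we determine analytically how far the field can overcome the vector repulsion, where the resulting CEPs lie, and what is needed to bring a CEP to small $\mu_B$. The mechanism at weak field, feedback on the singular density of states of a Landau level, is familiar from magnetic interaction in metals [14]. At strong field we use dimensional reduction [15], and the idea that the anomaly favors a first order transition goes back to [16].

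The model is presented in Sec. II. Section III treats the competition between the field and the vector interaction, and Sec. IV treats IMC. Conclusions follow in Sec. V.

## II. Model and formalism

We use the model and regularization of [8]. It has a scalar coupling $G_s$, a 't Hooft coupling $K$, a $U(3)$ symmetric vector coupling $G_V$, and equal quark chemical potentials $\mu=\mu_B/3\geq0$. With $\sigma_f=-\langle\bar q_fq_f\rangle$ and $n_f=\langle q_f^\dagger q_f\rangle$, the thermodynamic potential is

$$\Omega=2G_s\sum_f\sigma_f^2+4K\sigma_u\sigma_d\sigma_s-2G_V\sum_fn_f^2+\mathcal U+\sum_f\Omega_f .\tag{1}$$

The mean field equations are

$$M_f=m_f+4G_s\sigma_f+2K\sigma_g\sigma_{g'},\qquad \tilde\mu_f=\mu-4G_Vn_f ,\tag{2}$$

where $g,g'$ are the other two flavors, together with stationarity in the Polyakov loops $\Phi$ and $\bar\Phi$. The gauge potential is [17]

$$\mathcal U=-\tfrac12a(T)T^4\Phi\bar\Phi-\beta T\ln H,\qquad H=1-6\Phi\bar\Phi+4(\Phi^3+\bar\Phi^3)-3(\Phi\bar\Phi)^2,\tag{3}$$

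with $\beta=1.75\,T_0^3$, $a=3.51-2.47\,T_0/T+15.2\,(T_0/T)^2$ and $T_0=270$ MeV.

Define $\nu_f=3|q_f|B/2\pi^2$, $d_k=2-\delta_{k0}$, $E=(p^2+M_f^2+2k|q_f|B)^{1/2}$ and $\xi_f=M_f^2/2|q_f|B$. Then $n_f=-\partial\Omega_f/\partial\tilde\mu_f$ and $\sigma_f=-\partial\Omega_f/\partial M_f=M_fR_f$ are given by [18]

$$n_f=\nu_f\sum_kd_k\int_0^\infty\! dp\,(N-\bar N),\tag{4}$$

$$R_f=\frac3{\pi^2}\int_0^\Lambda\!\frac{p^2dp}{\sqrt{p^2+M_f^2}}+\nu_f\varphi(\xi_f)-\nu_f\sum_kd_k\int_0^\infty\! dp\,\frac{N+\bar N}{E},\tag{5}$$

where $\varphi(\xi)=\ln\Gamma(\xi)-\frac12\ln2\pi+\xi-(\xi-\frac12)\ln\xi$. The occupation number is

$$N=\frac{\Phi z+2\bar\Phi z^2+z^3}{Z},\qquad Z=1+3\Phi z+3\bar\Phi z^2+z^3,\qquad z=e^{-(E-\tilde\mu_f)/T},$$

and $\bar N$ follows from $\tilde\mu_f\to-\tilde\mu_f$, $\Phi\leftrightarrow\bar\Phi$.

The equilibrium state is the homogeneous solution with $0\le\Phi,\bar\Phi\le1$ and lowest $\Omega$. At a CEP the Jacobian of the mean field equations is singular. We will repeatedly use the matrices

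$$A_{ff}=4G_s,\qquad A_{fg}=2K\sigma_{g'},\qquad D=(1-A\Pi)^{-1}A,\tag{6}$$

where $\Pi$ is the response of the condensates to the masses, specified in each case below.

Numerical values refer to the parameters of [8,19]: $\Lambda=602.3$ MeV, $m_u=m_d=5.5$ MeV, $m_s=140.7$ MeV, $G_s^0\Lambda^2=1.835$ and $K\Lambda^5=12.36$. We write $\alpha=G_V/G_s^0$. These values serve only to evaluate the formulas.

We will consider three situations:

1. Any $B>0$ at $T=0$, with arbitrary couplings (Sec. III A).
2. Weak fields, with couplings that differ from their $B=0$ values by $O(B^2)$. This includes all the cases of [8], with or without IMC (Secs. III B and III C).
3. Strong fields, with an arbitrary field dependence of $G_s$, $K$ and $G_V$ (Sec. IV).

## III. The competition between the magnetic field and the vector interaction

### A. $T=0$: the coupling $G_V^*(B)$

Let $\Pi={\rm diag}(d\sigma_f/dM_f)$ in the magnetized vacuum, and assume that $1-A\Pi$ is invertible. Let $f$ be the flavor with strictly the smallest vacuum mass, $M_f^0$.

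**Result 1.** *For any $B>0$, a first order transition occurs at $T=0$ and some $\mu\le M_f^0$ whenever*

$$G_V<G_V^*(B)\equiv\tfrac14D_{ff}.\tag{7}$$

*Proof.* Suppose that the equilibrium state is continuous in $\mu$. The vacuum is an isolated solution for $\mu<M_f^0$, so the system stays in it up to $\mu=M_f^0$.

In nearby states only the lowest Landau level of flavor $f$ can be occupied. Its Fermi momentum is $n_f/\nu_f$, so $\tilde\mu_f=M_f+O(n_f^2)$ and its scalar density is $n_f+O(n_f^3)$. Equation (2) then gives $M_f=M_f^0-D_{ff}n_f+O(n_f^2)$, and hence

$$\mu=M_f^0+(4G_V-D_{ff})\,n_f+O(n_f^2).\tag{8}$$

Under condition (7) the slope is negative. No solution close to the vacuum then exists for $\mu$ slightly above $M_f^0$, which is a contradiction. ∎

For $G_V>G_V^*$ the slope is positive and this branch leaves the vacuum continuously. At $B=0$ the kinetic term in (8) is proportional to $n^{2/3}$ and always dominates. This is why the limit $B\to0$ differs from $B=0$.

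When the light flavors are degenerate, $D_\pm=D_{uu}\pm D_{ud}$ equals $A_\pm/(1-A_\pm\Pi_u)$, with

$$A_-=4G_s-2K\sigma_s,\qquad A_+=4G_s+2K\sigma_s+8K^2\sigma_u^2\tilde\Pi_s,\qquad \tilde\Pi_s=\frac{\Pi_s}{1-4G_s\Pi_s}.\tag{9}$$

As $B\to0$ this gives $D_+=59.6$ GeV$^{-2}$ and $D_-=21.9$ GeV$^{-2}$. The table evaluates (7) for $G_s=G_s^0$, using the vacuum light masses quoted in [8]. The lightest flavor is $d$.

| $eB$ (GeV$^2$) | $M_{u,d,s}$ (MeV) | $\sigma_{u,d,s}$ ($10^{-2}$ GeV$^3$) | $\Pi_{u,d,s}$ ($10^{-2}$ GeV$^2$) | $D_{dd}$ (GeV$^{-2}$) | $G_V^*/G_s^0$ |
|---|---|---|---|---|---|
| $0^+$ | 367.7, 367.7, 549.5 | 1.416, 1.416, 1.711 | 2.14, 2.14, 1.20 | 40.8 | 2.01 |
| 0.09 | 378.7, 374.8, 555 | 1.463, 1.437, 1.722 | 2.01, 2.08, 1.17 | 39.4 | 1.95 |

An arbitrarily weak field therefore sustains a first order transition at almost three times $G_V^{\rm crit}$.

### B. $G_V\neq G_V^{\rm crit}$: the CEPs in a weak field

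Take a reference equilibrium state at $B=T=0$ with no strange quarks ($\mu<M_s$). Its light quarks have mass $M$, Fermi momentum $p_F>0$ and Fermi energy $E_F$. Let $\Pi$ now be the response at fixed density, so that

$$\Pi_u=\Pi_d=\frac3{\pi^2}\int_{p_F}^\Lambda \frac{p^4\,dp}{(p^2+M^2)^{3/2}} .$$

With $\gamma=M/E_F$ and $\chi=3p_FE_F/\pi^2$, define

$$V_\pm=4G_V-\gamma^2D_\pm,\qquad F=\frac12\left[\frac{V_+}{1+\chi V_+}+\frac{V_-}{1+\chi V_-}\right].\tag{10}$$

Here $V_\pm$ are the isoscalar and isovector Landau parameters. The quantity $F$ is the interaction between two quarks of the same flavor, screened by the Fermi sea.

We call the state *regular* if:

- it is the only equilibrium state at its $\mu$;
- $1-A\Pi$ is invertible and $1+\chi V_\pm>0$;
- $V_-\ne0$ and $F\neq0$.

**Result 2.** *Fix a regular state and a sufficiently small $c_0>0$. There is a neighborhood of this state in the $(T,\mu)$ plane, independent of $B$, in which the following holds for small $B$ and $T\ge c_0B^2$.*

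*If $F>0$ there is no CEP. If $F<0$ there is exactly one CEP for each Landau level $k$ of each light flavor $f$ whose threshold lies in the neighborhood. It is located at*

$$T^{\rm CEP}=0.939\,E_F\,(2\nu_fF)^2\,\big[1+O(B^{1/4})\big],\tag{11}$$

$$\mu_B^{\rm CEP}=3\mu_{fk}-1.30\,(1+\chi V_+)\,T^{\rm CEP}+O(B^{9/4}),\qquad \rho_B^{\rm CEP}=\frac{2p_F^3}{3\pi^2}+O(B^{3/2}).\tag{12}$$

*The right-hand sides are evaluated at $p_F^2=2k|q_f|B$. The threshold $\mu_{fk}$ is the chemical potential at which the level is reached at $T=0$, and $\mu_{fk}=E_F+4G_Vp_F^3/\pi^2+O(B^{3/2})$. The exact numerical constants are given in (18).*

*Proof.* For small $B$ and $T$ the equilibrium state is close to the reference state, so it suffices to find all nearby solutions.

**(i) Polyakov loop.** At low temperature $\mathcal U/T=-\beta\ln H+O(T)$. The only stationary point of $\ln H$ in the unit square is the origin, and it is nondegenerate.

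The quark source $T^{-1}\partial\Omega_f/\partial\Phi$ is an integral of $z/Z$, which is concentrated within $O(T)$ of the Fermi surface. It is therefore $O(T+B\sqrt T)=O(T)$, and the same holds for $\bar\Phi$. Thus $\Phi,\bar\Phi=O(T)$, and their feedback on the other equations is of relative order $T$. To this accuracy

$$N=\big[e^{(E-\tilde\mu)/\theta}+1\big]^{-1},\qquad\theta=T/3 .\tag{13}$$

Antiquarks and strange quarks contribute exponentially small terms.

**(ii) Landau sums.** Let $t_f=\tilde\mu_f^2-M_f^2$ and $h_f=2|q_f|B$, and let $a_f$ be the fractional part of $t_f/h_f$. At $T=0$, Eq. (4) is a sum of square roots, which is a difference of two Hurwitz zeta functions. Expanding the one with large argument gives

$$n_f=\frac{t_f^{3/2}}{\pi^2}+x_f+O(B^2),\qquad x_f=\frac{3h_f^{3/2}}{2\pi^2}\,\zeta(-\tfrac12,a_f),\tag{14}$$

with a smooth remainder.

A level with longitudinal Fermi momentum $p_k$ has scalar density proportional to $M\,{\rm artanh}(p_k/\tilde\mu)=\gamma p_k+O(p_k^3)$. The oscillating part of the scalar density is therefore $\gamma x_f$, up to terms smaller by a factor $B$. The term $\nu_f\varphi(\xi_f)$ is smooth and $O(B^2)$. At finite $T$ these expressions are averaged over $\tilde\mu_f$ with weight $-N'$.

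Since $\zeta(-\frac12,a)=\sqrt a+\zeta(-\frac12,1+a)$, only the level closest to the Fermi surface is singular.

**(iii) Response of the Fermi sea.** Let $\delta_f=\delta\tilde\mu_f-\gamma\,\delta M_f$ be the shift of the Fermi level. For the light flavors,

$$\delta n_f=\chi\delta_f+x_f,\qquad \delta\sigma_f=\Pi_f\,\delta M_f-\gamma\,\delta n_f .$$

Linearizing (2) gives $\delta M=-\gamma D\,\delta n$, and then

$$\delta_u+\delta_d=\frac{2\,\delta\mu-V_+(x_u+x_d)}{1+\chi V_+},\qquad \delta_u-\delta_d=-\frac{V_-(x_u-x_d)}{1+\chi V_-}.\tag{15}$$

The coefficient of $x_f$ in $\delta_f$ is $-F$. Since $x_f=O(B^{3/2})$, all solutions lie within $O(B^{3/2})$ of the $B=0$ solution at the same $T$ and $\mu$.

Equation (14) also gives $|\Delta x_f|\le CB|\Delta\delta_f|^{1/2}$, where $C$ denotes a constant. By (15), any two solutions at the same $(T,\mu)$ then differ by only $O(B^2)$.

At a distance $|\delta|$ from the nearest threshold,

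$$|\partial x_f/\partial\tilde\mu_f|\le C\big[B^{1/2}+B\,(T+|\delta|)^{-1/2}\big].$$

The solution is therefore unique and nonsingular, except in windows $T+|\delta|=O(B^2)$ around the thresholds.

**(iv) The two flavors do not interfere.** Because $h_u=2h_d$, every $u$ threshold in the variable $t$ is also a $d$ threshold. If both flavors are within $o(B)$ of a common threshold, (14) and (15) give

$$t_u-t_d=-\frac{2E_FV_-}{1+\chi V_-}\,\frac{3\,\zeta(-\frac12)}{2\pi^2}\,\big(h_u^{3/2}-h_d^{3/2}\big)\,[1+o(1)] .$$

This is of exact order $B^{3/2}$, since $V_-\neq0$. So while one flavor is in its window, the other is at least a distance of order $B^{3/2}$ from its own thresholds.

The $j$th derivative of the other flavor's $x$, measured on the scale $B^2$ of the window, is then $O(B^{7/4+j/2})$, which is at most $O(B^{9/4})$. The nonsingular part of $x_f$ itself varies by only $O(B^{5/2})$ across the window.

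**(v) The window.** Let $\theta y$ be the height of $\tilde\mu_f$ above the bottom of level $k$. To leading order the density in that level is

$$2\nu_f\sqrt{2E_F\theta}\;I(y),\qquad I(y)=\int_0^\infty\frac{du}{e^{u^2-y}+1}.$$

Equation (15) reduces to

$$\frac{\mu-\mu_{fk}}{1+\chi V_+}=\theta y+2\nu_fF\sqrt{2E_F\theta}\;I(y)+O(B^{9/4}).\tag{16}$$

By step (iv), the same error bound holds for derivatives with respect to $y$ and $\ln T$.

For $F>0$, $\mu$ increases monotonically with $y$ and there is no transition. For $F<0$, a CEP requires $\partial_y\mu=\partial_y^2\mu=0$, that is,

$$I''(y)=0,\qquad \theta=2E_F\,[\,2\nu_fF\,I'(y)\,]^2 .\tag{17}$$

To solve the first condition, set $W(y)=1/[4\cosh^2(y/2)]$. An integration by parts gives

$$\frac{I''(y)}{W(y)}=\int_0^\infty\frac{d\varepsilon}{4\varepsilon^{3/2}}\left[1-\frac{W(y-\varepsilon)}{W(y)}\right].$$

Since $(\ln W)''<0$, the right-hand side has a strictly negative derivative. It is positive for $y\le0$. It must change sign, because $I'>0$ and $I'\to0$ as $y\to\infty$. Hence $I''$ has exactly one zero $y_*$, and this zero is simple.

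The solution of (17) is thus unique and nondegenerate, and it survives the error term in (16). Below this temperature $\mu(y)$ is S-shaped, and the Maxwell construction gives a first order line ending at the CEP.

The series $I=\frac{\sqrt\pi}2\sum_j\eta(\frac12-j)\,y^j/j!$, with $\eta$ the Dirichlet eta function, converges for $|y|<\pi$. It gives $y_*=1.11$, $I(y_*)=0.953$ and $I'(y_*)=0.3955$. Therefore

$$6\,I'(y_*)^2=0.939,\qquad \frac{I(y_*)}{I'(y_*)}-y_*=1.30 .\tag{18}$$

Inserting these values and $T=3\theta$ in (16) and (17) yields (11) and (12). ∎

Several consequences are worth stating.

1. A regular interval $\Delta(p_F^2)$ with $F<0$ contains asymptotically $9\,\Delta(p_F^2)/4eB$ CEPs.
2. For $G_V=0$, every regular state with $D_\pm>0$ has $F<0$. There is then no lowest field at which additional CEPs appear. They only become too cold to resolve, as was left open in [13].
3. As $p_F\to0$, $F\to4[G_V-G_V^*(0^+)]$. The number of CEPs therefore diverges throughout $0.71<\alpha<2.01$, where the $B=0$ phase diagram has none.
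4. At a given density, the CEPs of $u$ quarks are four times hotter than those of $d$ quarks.
5. Without the Polyakov loop $\theta=T$, so the NJL temperatures are asymptotically one third of (11).

As an example, take $\alpha=1.5$ and $p_F=150$ MeV. Then $M=347.5$ MeV, and $D_+=64.6$, $D_-=22.6$ and $F=-15.9$ in GeV$^{-2}$. The $u$ levels have $T^{\rm CEP}\simeq3.7\,(eB/{\rm GeV}^2)^2$ GeV.

### C. $G_V=G_V^{\rm crit}$

At the critical coupling, $1+\chi V_+$ vanishes at one density and (11) diverges there. Equation (10) gives such a zero at $p_F\approx270$ MeV for $\alpha\approx0.71$, in agreement with [8].

Let $n$ be the total quark density. We assume that $1-A\Pi$ remains invertible and that $1+\chi V_->0$. We also assume that the $B=0$ CEP leaves through the $T=0$ axis in the generic way,

$$\partial\mu/\partial n=b_1(n-n_c)^2+b_2T^2+\dots,\qquad b_1,b_2>0 .$$

**Result 3.** *Under these assumptions, the hottest CEP near $n_c$ has*

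$$T^{\rm CEP}=\frac{3}{2\pi^2}\,\frac{eB}{E_F}\,\ln\frac{\Lambda^2}{eB}\;[1+o(1)],\qquad B\to0 .\tag{19}$$

*Proof.* Only the isoscalar mode is soft, so the solutions can be parametrized by $n$. At fixed $n$, step (iii) shows that the oscillating terms shift $\mu$ by $-(x_u+x_d)/2\chi$.

The function $\zeta(-\frac12,a)$ has Fourier coefficients proportional to $r^{-3/2}$, $r=1,2,\dots$. Averaging with (13) multiplies the $r$th harmonic by the Lifshitz–Kosevich factor $r\tau_f/\sinh r\tau_f$ [14], where $\tau_f=2\pi^2\theta E_F/|q_f|B$.

Since $\tau_d=2\tau_u$, the first $u$ harmonic dominates for $\tau_u\gg1$. Then

$$\frac{\partial\mu}{\partial n}\simeq b_1(n-n_c)^2+b_2T^2+b_3B^{1/2}\tau_ue^{-\tau_u}\cos(2\pi a_u+{\rm const})+O(B^2),$$

with $b_3\neq0$. The cosine reaches both of its extremes within $n-n_c=O(B)$, where the first term is $O(B^2)\ll T^2$.

The highest temperature at which $\partial\mu/\partial n$ vanishes therefore satisfies $B^{1/2}\tau_ue^{-\tau_u}\sim B^2\tau_u^2$. This gives $\tau_u=\frac32\ln(\Lambda^2/eB)\,[1+o(1)]$. At that temperature the zero is a double zero, so it is a CEP. Using $T=3\theta$ and $|q_u|=2e/3$ gives (19). ∎

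## IV. The inverse magnetic catalysis and the CEP in strong fields

With IMC the transition temperature stays bounded as the field grows. We therefore take $B\to\infty$ with $T$ in a fixed interval $[T_1,T_2]$, $T_1>0$, and with $\mu$ and the masses $M_f>0$ bounded. The functions $G_s(B)>0$, $K(B)\ge0$ and $G_V(B)\ge0$ are arbitrary. How large $B$ must be depends on these bounds, but not on the couplings or on $m_f>0$.

We first eliminate all variables except the masses. The $\tilde\mu_f$ are bounded by (2) and (4), so the thermal occupation of the higher Landau levels is exponentially small.

**Polyakov loop.** The quark terms decrease with $\Phi$ and $\bar\Phi$ at a rate of order $B$. Stationarity then forces $H\to0$, which in the unit square happens only at $\Phi=\bar\Phi=1$.

Write $\Phi,\bar\Phi=1-v\pm w$, so that $H=4v^3+36w^2+\dots$. The ratio of the two stationarity conditions gives $w=O(v^2)$. The remaining condition gives $v\simeq3\beta T/\mathcal G$, where $\mathcal G=\partial_v\sum_f\Omega_f$ is positive and proportional to $B$.

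This solution is unique and nondegenerate in the variables $(Bv,B^2w)$. Substituting it adds $3\beta T\ln\mathcal G+O(1/B)$ to the potential at $\Phi=\bar\Phi=1$, up to a constant. The derivatives of this addition with respect to $M_f^2$ and $\tilde\mu_f$ are $O(1)$.

**Condensates.** We have $\varphi(\xi)=-\frac12\ln2\pi\xi+\ln\Gamma(1+\xi)+\xi-\xi\ln\xi$. The $M^2\ln M$ term arising here cancels the one in the cutoff integral of (5). Writing the lowest level as a sum over $\omega_j=(2j+1)\pi T$, we obtain

$$R_f=\nu_f\left[\tfrac12\ln\frac{|q_f|B}{\pi}-\ell(M_f^2,\tilde\mu_f)\right]+O(\ln B),\tag{20}$$

$$\ell(M^2,\tilde\mu)=\ln(\pi Te^{-\gamma_E})-2\pi T\sum_{j\ge0}\left\{{\rm Re}\big[(\omega_j-i\tilde\mu)^2+M^2\big]^{-1/2}-\frac1{\omega_j}\right\}.\tag{21}$$

The error bound in (20) also holds for derivatives.

The central quantity is

$$\ell_1\equiv\frac{\partial\ell}{\partial M^2}=\pi T\sum_{j\ge0}{\rm Re}\big[(\omega_j-i\tilde\mu)^2+M^2\big]^{-3/2}.\tag{22}$$

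If $|\tilde\mu|\le\pi T/\sqrt3$, the phase of each bracket is at most $2\arctan(|\tilde\mu|/\omega_j)\le\pi/3$ in modulus. Every term in (22) is then nonnegative, and those with $j\ge1$ are positive. Hence $\ell_1>0$ for all $M$. By compactness, it is bounded away from zero on a slightly larger interval of $\tilde\mu$.

**Vector interaction.** Up to $O(1)$ terms, $n_f$ is $\nu_f$ times an odd function of $\tilde\mu_f$ whose slope is bounded below by a positive constant. Equation (2) therefore gives

$$-O(1/B)\le\tilde\mu_f\le\mu+O(1/B).$$

It also gives $\tilde\mu_f\to0$ if $BG_V\to\infty$.

Let $\Psi_0$ be $\mathcal U+\sum_f\Omega_f$ after the Polyakov loop has been eliminated. It is strictly concave in the $\tilde\mu_f$. Solving for the $\tilde\mu_f$ amounts to maximizing $\Psi_0-\sum_f(\mu-\tilde\mu_f)^2/8G_V$. Call the result $\Psi(M_u^2,M_d^2,M_s^2)$.

This maximization adds a positive semidefinite matrix of order at most $B$ to the Hessian with respect to the $M_f^2$. Since $R_f=-2\,\partial\Psi/\partial M_f^2$, we conclude that for $\mu_B\le\sqrt3\,\pi T$

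$$Q_{fg}\equiv-\frac{\partial R_f}{\partial M_g^2}=2\frac{\partial^2\Psi}{\partial M_f^2\,\partial M_g^2},\qquad Q\ge[1-o(1)]\;{\rm diag}(\nu_f\ell_{1f})>0 .\tag{23}$$

If $BG_V\to\infty$, this inequality holds for all bounded $\mu_B$.

Equation (20) already restricts the scheme of [8]. From $M_u\ge2K\sigma_d\sigma_s\ge2KR_dR_s\,m_dm_s$, bounded masses at fixed current masses require $K=O[(B\ln B)^{-2}]$. Thus, with constant $K$, no choice of $G_s(B)>0$ keeps both the masses and the transition temperature bounded as $B\to\infty$.

### A. $K=0$

**Result 4.** *For $K=0$ and large $B$, the mean field equations have at most one solution within the stated bounds, and it is nonsingular, whenever*

$$\mu_B\le\sqrt3\,\pi T\approx5.44\,T .\tag{24}$$

*There is neither a first order transition nor a CEP in this region, whatever $G_s(B)$ and $G_V(B)$ are. If $BG_V\to\infty$, as for a constant vector coupling, the same holds for all bounded $\mu_B$.*

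*Proof.* The solutions are the stationary points of $\Psi+\sum_f(M_f-m_f)^2/8G_s$. As a function of the $M_f^2$, the first term has a positive definite Hessian by (23). The second term is convex, because $-m_f\sqrt{M_f^2}$ is. A function with a positive definite Hessian on a box has at most one stationary point, and that point is nondegenerate. ∎

### B. $K\neq0$

For any fixed $0<\kappa<2$, define

$$X=2K\sigma_u\sigma_d\sigma_s,\qquad c_f=m_f\sigma_f+\kappa\,\nu_f\,\ell_{1f}M_f^4 .$$

**Result 5.** *For large $B$, every CEP in the region (24) satisfies*

$$\sum_{f=u,d,s}\frac{X}{c_f+2X}\ge1 .\tag{25}$$

*In particular $X\ge\min_fc_f>0$. The couplings $G_s$ and $G_V$ do not appear explicitly in this condition.*

*Proof.* Let $R$ and $M$ denote the diagonal matrices with entries $R_f$ and $M_f$. The full response of the condensates is $\Pi=R-2MQM$. It is positive definite, because $R\sim B\ln B$ while $Q=O(B)$. Together with $Q>0$, this implies

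$$\Pi^{-1}\ge R^{-1}+2R^{-1}MQMR^{-1}.$$

At a CEP, $\Pi^{-1}-A$ has a zero mode. Write it as $\delta\sigma_f=\sigma_fr_f$. The gap equation (2) gives $M_f\sigma_f=m_f\sigma_f+4G_s\sigma_f^2+X$. Using this and (23), the $G_s$ terms cancel:

$$0=\delta\sigma\cdot(\Pi^{-1}-A)\,\delta\sigma\ \ge\ \sum_f(c_f+2X)\,r_f^2-X\Big(\sum_fr_f\Big)^2 .$$

By the Cauchy–Schwarz inequality, the right-hand side is positive unless (25) holds. ∎

Each term of (25) is smaller than $1/2$, so the instability needs all three flavors.

We finally show that the 't Hooft term can indeed produce a first order transition at $\mu_B=0$, and that the constant in (24) is nearly optimal. Take $m_u=m_d=0$ and $m_s>0$, so that the CEP becomes a tricritical point. The phase $M_u=M_d=0$ loses stability on the line

$$(1-4G_sR_u)(1-4G_sR_d)=4K^2\sigma_s^2R_uR_d .\tag{26}$$

In this phase $\tilde\mu_f=\mu/(1+\lambda_f)$, with $\lambda_f=4G_V\nu_f$, and

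$$\ell=\ln4\pi T+{\rm Re}\,\psi\!\left(\tfrac12+\frac{i\tilde\mu_f}{2\pi T}\right).$$

Primes will denote derivatives with respect to $\tilde\mu_f$. Equation (21) gives $\ell_1=\ell''/4$ at $M=0$. The light densities are $n_f=\nu_f(\tilde\mu_f-M_f^2\ell'/2+\dots)$, so $d\tilde\mu_f/dM_f^2=\lambda_f\ell'/[2(1+\lambda_f)]$. To leading order in $\ln B/B$,

$$Q_{ff}=\frac{\nu_f}4\left[\ell''+\frac{2\lambda_f}{1+\lambda_f}\,\ell'^2\right].$$

Expand the potential along the critical mode $(M_u,M_d)$ of (26). The light quarks contribute $\frac14\sum_fQ_{ff}M_f^4$ at fourth order. Eliminating $\delta\sigma_s$ from the term $-2K\sigma_u\sigma_d\sigma_s$ contributes $-\frac12\tilde\Pi_s(2K\sigma_u\sigma_d)^2$, with $\tilde\Pi_s$ as in (9). The tricritical point is therefore fixed by (26) and

$$\sum_{f=u,d}\nu_fM_f^4\left[\ell''+\frac{2\lambda_f}{1+\lambda_f}\,\ell'^2\right]=32K^2\,\tilde\Pi_s\,R_u^2R_d^2\,M_u^2M_d^2 .\tag{27}$$

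The transition is of first order where the right-hand side is the larger.

For $K=G_V=0$, Eq. (27) reads $\ell''=0$. This is the Gross–Neveu tricritical point $\mu/T=1.91$ [20], that is, $\mu_B/T=5.73$. The constant in (24) thus cannot be raised by more than about 5%.

At $\mu_B=0$ we have $\ell'=0$ and $\ell''=7\zeta(3)/2\pi^2T^2$, so $G_V$ drops out. Fix $T$ and move along (26) from $K=0$ to $G_s=0$.

- At $K=0$ the left-hand side of (27) is the larger.
- At $G_s=0$ we have $\sigma_s=R_sm_s$, $\tilde\Pi_s\simeq R_s\simeq R_d$ and $M_d^2/M_u^2=R_u/R_d\simeq2$. The ratio of the right-hand side to the left-hand side is then
$$\frac{32\pi^2T^2}{21\,\zeta(3)\,m_s^2}\,\frac{R_u}{\nu_u},$$
which grows as $\ln B$.

For large $B$ the tricritical point therefore crosses the axis $\mu_B=0$ at an intermediate value of $K$, for any prescribed $T$. A fit to the transition temperature alone cannot decide whether it reaches that axis.

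## V. Conclusions

We have studied analytically the CEPs of the (2+1) PNJL model in a magnetic field, with the vector interaction and IMC.

At weak field the vector interaction is much less effective than its $B=0$ critical value suggests. A first order transition survives for $G_V<D_{dd}/4$, which is $2.0\,G_s$ for the standard parameters instead of $0.71\,G_s$. At each regular density, the sign of the screened interaction $F$ decides whether the Landau levels carry CEPs, and Eqs. (11) and (12) locate them. Their temperatures scale as $B^2$, and at the critical coupling the highest one scales as $B\ln(1/B)$. These results describe, in the weak field limit, the multiple CEPs found numerically in [8,13].

At strong field, a weakening scalar coupling cannot by itself hold the CEP near $\mu_B=0$. Without the 't Hooft term all CEPs lie at $\mu_B>\sqrt3\,\pi T$, and with it they can enter that region only if (25) holds. A first order transition at $\mu_B=0$ that persists to large fields, as lattice QCD indicates [5,6], must in this model come from the anomaly term. It also requires $K$ to decrease with the field.

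All these results hold in the homogeneous mean field approximation used in [8]. Inhomogeneous condensates, which Landau quantization favors [21], are not included. Result 1 holds at any field, while Results 2–5 are asymptotic. They do not replace a numerical solution for $eB\sim0.1$–$1$ GeV$^2$, and they do not decide whether the parametrization of [8] touches $\mu_B=0$ at some finite field.

## References

[1] S. S. Avancini, D. P. Menezes, M. B. Pinto and C. Providência, Phys. Rev. D **85**, 091901 (2012).

[2] K. Fukushima, Phys. Rev. D **77**, 114028 (2008).

[3] R. Z. Denke and M. B. Pinto, Phys. Rev. D **88**, 056008 (2013).

[4] G. S. Bali *et al.*, JHEP **02** (2012) 044.

[5] M. D'Elia, L. Maio, F. Sanfilippo and A. Stanzione, Phys. Rev. D **105**, 034511 (2022).

[6] G. Endrődi, JHEP **07** (2015) 173; T. D. Cohen and N. Yamamoto, Phys. Rev. D **89**, 054029 (2014).

[7] M. Ferreira, P. Costa, O. Lourenço, T. Frederico and C. Providência, Phys. Rev. D **89**, 116011 (2014).

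[8] P. Costa, M. Ferreira, D. P. Menezes, J. Moreira and C. Providência, Phys. Rev. D **92**, 036012 (2015), arXiv:1508.07870.

[9] M. Ferreira, P. Costa and C. Providência, Phys. Rev. D **97**, 014014 (2018).

[10] D. Ebert, K. G. Klimenko, M. A. Vdovichenko and A. S. Vshivtsev, Phys. Rev. D **61**, 025005 (2000).

[11] P. G. Allen and N. N. Scoccola, arXiv:1309.2258.

[12] R. Z. Denke and M. B. Pinto, arXiv:1506.05434.

[13] J. Moreira, P. Costa and T. E. Restrepo, arXiv:2101.12004.

[14] D. Shoenberg, *Magnetic Oscillations in Metals* (Cambridge University Press, 1984).

[15] V. P. Gusynin, V. A. Miransky and I. A. Shovkovy, Phys. Lett. B **349**, 477 (1995).

[16] R. D. Pisarski and F. Wilczek, Phys. Rev. D **29**, 338 (1984).

[17] S. Roessner, C. Ratti and W. Weise, Phys. Rev. D **75**, 034007 (2007).

[18] D. P. Menezes, M. B. Pinto, S. S. Avancini, A. Pérez Martínez and C. Providência, Phys. Rev. C **79**, 035807 (2009).

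[19] P. Rehberg, S. P. Klevansky and J. Hüfner, Phys. Rev. C **53**, 410 (1996).

[20] U. Wolff, Phys. Lett. B **157**, 303 (1985).

[21] K. Deng, B. Feng, T. Wei and S. Yuan, arXiv:2611.11795.
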